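# A short construction of twisted eigenvarieties and self-dual families

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\iota$ be a finite order automorphism of Cartan type of a reductive group $G$. We obtain Xiang's twisted eigenvariety from the twisted trace on one finite complex, without a trace formula. For $Gl_n$, we deduce that a non-critical essentially self-dual cuspidal Hecke eigensystem lies in a family of dimension $[n/2]+1$ in which such eigensystems are Zariski dense.

## 1. INTRODUCTION

Let $G$ be a connected reductive group over $\mathbb Q$, split at a prime $p$. A cohomological automorphic representation of $G$ with a finite slope refinement at $p$ determines a weight $\lambda$ and a Hecke eigensystem $\theta$. The overconvergent cohomology of Ash and Stevens places these arithmetic pairs $(\lambda,\theta)$ on an eigenvariety $\mathfrak E$ over the weight space $\mathfrak X$ ([U], [X1], [H]). An arithmetic point is *arithmetically rigid* if, apart from twisting, it moves in no family with a Zariski dense set of arithmetic points.

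**Conjecture 1.1** (Ash–Pollack–Stevens [APS]). *For $Gl_3$, the only finite slope cuspidal eigensystems which are not arithmetically rigid are essentially self-dual.*

The converse direction, for every $n$, is the subject of Xiang's paper [X]. We prove it in the following form.

**Theorem 1.2.** *Let $x$ be an essentially self-dual cuspidal eigensystem of $Gl_n$ of non-critical slope. At a sufficiently small tame level, $x$ lies on an irreducible closed subspace of $\mathfrak E$ of dimension $[n/2]+1$ in which arithmetic, cuspidal, essentially self-dual points are Zariski dense. So for $n\geq2$ it is not arithmetically rigid.*

In the setting of [X] the tame level need not be changed (§4.3).

Now let $\iota$ be a finite order automorphism of $G$ of Cartan type. Call a point *interior* if its eigensystem does not occur in the overconvergent cohomology of the Borel–Serre boundary. This is a Zariski open condition.

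**Theorem 1.3** (twisted eigenvarieties). *The $\iota$-invariant finite slope overconvergent eigensystems are the points of a closed subspace $\mathfrak G^\iota\subset\mathfrak E$ over $\mathfrak X^\iota$. Its interior locus has a closed subvariety $\mathfrak E^\iota$ with these properties.*

*(a) An interior point with non-trivial twisted Euler–Poincaré characteristic lies on $\mathfrak E^\iota$. Conversely, the non-critical points of regular weight on $\mathfrak E^\iota$ are cuspidal, and the characteristic is non-trivial on a dense Zariski open subset of $\mathfrak E^\iota$.*

*(b) In each irreducible component the arithmetic cuspidal points are Zariski dense. Its image is Zariski dense in a connected component of $\mathfrak X^\iota$.*

*(c) Each irreducible component has dimension $\dim\mathfrak X^\iota$.*

*For $Gl_n$ with its duality involution, a non-critical point of $\mathfrak G^\iota$ of regular weight lies on $\mathfrak E^\iota$ if and only if it is cuspidal, and its characteristic is then non-trivial.*

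The proof in [X] follows Urban [U]. It needs a twisted form of Franke's trace formula, an induction over Levi subgroups, an effectivity theorem for character distributions, and a new gluing construction. We keep the idea, due to Urban and Xiang, of taking an alternating twisted trace, and use none of these steps and no result of [X]. Locally on $\mathfrak G^\iota$, the trace is a linear map from the ring of functions to the ring of weight space. Such a map kills torsion, so it sees only components of full dimension. Cuspidality then spreads from a point to its neighbours by openness, as in [H] and [BSW].

The closest other work is [BDGJW]. It treats symplectic representations of $Gl_{2m}$ under further hypotheses at $p$ and on the weight, and also proves étaleness. It too gets the dimension from a non-zero linear functional, built there from Shalika periods and critical $L$-values. Our archimedean sign computation is the familiar one of [RS], [BLS] and [BS].

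Our statements differ from those in the introduction of [X] in three respects.

1. Non-criticality is not mentioned there, but it is assumed in the proofs ([X, §§5.5, 7.1]). We do not prove Theorem 1.2 for critical refinements either. We do remove its regularity assumptions on the weight, and we allow every multiplier.
2. In [X], (a) is an equivalence at all arithmetic points. For general $G$, no closed subvariety of the interior locus has this property (Remark 3.2.2).
3. For groups other than $Gl_n$, a cusp form might share its eigenvalues with a boundary class. If such a point has non-trivial characteristic, we place it on an arithmetic component of full dimension (Theorem 3.2.1), but we do not show that this component is cuspidal. Here we prove less than [X] asserts. The assertion rests on [X, Theorem 4.3.10], which sums only over $\iota$-stable parabolic subgroups. For $Gl_3$ that sum appears to omit the Eisenstein classes given by symmetric squares of CM forms.

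## 2. PRELIMINARY

### 2.1 notation

Fix $\overline{\mathbb Q}_p\cong\mathbb C$. Rigid spaces and Hecke algebras are taken over a finite extension of $\mathbb Q_p$, enlarged when necessary. Points are $\overline{\mathbb Q}_p$-points.

Fix a split Borel pair $(B,T)$ at $p$ with Iwahori subgroup $I$, a neat tame level $K^p$, and a maximal compact subgroup $K_\infty$, all stable under $\iota$. Let $Z$ be the centre of $G$, and put
$$S_G=G(\mathbb Q)\backslash G(\mathbb A)/K^pIK_\infty Z(\mathbb R),\qquad Z_K=Z(\mathbb Q)\cap K^pI .$$
Cartan type means that on $G(\mathbb R)$ the automorphism $\iota$ differs from the Cartan involution by an inner automorphism. In §§2–3 this hypothesis may be replaced by the finiteness of $Z_K$.

Let $\mathcal H$ be the Hecke algebra generated by the tame operators of level $K^p$ and the operators $u_t=[ItI]$. Here $t\in T(\mathbb Q_p)$ satisfies $v_p(\alpha(t))\ge0$ for all simple roots $\alpha$, and $u_t$ has its usual integral normalization. The $u_t$ and the unramified tame operators generate a central subalgebra $R$. Fix $u=u_t$ with all these inequalities strict. Taking a product over an orbit, we may assume $u^\iota=u$.

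### 2.2 weight spaces

The space $\mathfrak X$ parameterizes the continuous characters of $T(\mathbb Z_p)$ trivial on $Z_K$. A weight is *arithmetic* if it is $\lambda^{alg}\epsilon$, with $\lambda^{alg}$ dominant algebraic and $\epsilon$ of finite order. For $h\ge0$, call it *$h$-regular* if moreover $\langle\lambda^{alg},\alpha^\vee\rangle>h$ for all simple $\alpha$. Let $d$ be the rank of $X^*(T)^\iota$.

**Lemma 2.2.1.** *$\mathfrak X^\iota$ is a finite disjoint union of open polydiscs of dimension $d$, each containing an arithmetic weight. The $h$-regular weights are Zariski dense in every polydisc about an arithmetic weight.*

*Proof.* If $\iota$ is of Cartan type and $z\in Z_K$, then $z\,\iota(z)$ lies in the finite group $Z(\mathbb Q)\cap K_\infty K^pI$. So under either hypothesis, $Z_K$ has finite image in the $\iota$-coinvariants of $T(\mathbb Z_p)$. Hence $\mathfrak X^\iota$ is the character variety of the product of $\mathbb Z_p^d$ and a finite group. Each component contains a character of finite order.

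For $N$ sufficiently divisible, a given polydisc about $\lambda$ contains $\lambda\nu^N$ for every $\nu\in X^*(T)^\iota$. The strictly dominant $\nu$ are the lattice points of an open cone, which contains $2\rho$. They are therefore dense in $X^*(T)^\iota\otimes\mathbb Z_p$, and the last assertion follows. ∎

### 2.3 overconvergent cohomology

Let $\mathcal D_\lambda$ be the module of locally analytic distributions of weight $\lambda$. For $x=(\lambda,\theta)$, with $\theta$ a character of $R$ and $\theta(u)\ne0$, let $H_x^*$ be the generalized $\theta$-eigenspace of $H^*(S_G,\mathcal D_\lambda)$. It is finite dimensional. We recall four standard facts from the untwisted theory.

**(E)** ([H, Theorem 1.1.2, §§3.1, 4.3].) The $x$ with $H^*_x\neq0$ are the points of a reduced rigid space $\mathfrak E$, finite over a Fredholm hypersurface in $\mathfrak X\times\mathbb A^1$. It is admissibly covered by *charts*. A chart consists of the points with weight in an affinoid $\Omega$ and $v_p\theta(u)\le h$. Its ring is finite over $\mathcal O(\Omega)$ and generated by $R$. Given $\lambda$ and $h$, every small enough neighbourhood $\Omega$ of $\lambda$ defines a chart.

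In particular, a point has arbitrarily small neighbourhoods which are finite over polydiscs and contain no other point of the same weight.

**(P)** ([H, §3.1], [U, §§4.2–4.3].) Over an affinoid $U\subset\Omega$, not necessarily open, the complex computing $H^*(S_G,\mathcal D_U)$ has a slope $\le h$ summand $P$. It is a bounded complex of finite projective $\mathcal O(U)$-modules. Its fibre at $\lambda$ computes $H^*(S_G,\mathcal D_\lambda)^{\le h}$, and each element of $\mathcal H$ is induced by an endomorphism of $P$.

**(B)** ([H, §4.5], [BSW, §5].) The boundary cohomology gives a coherent sheaf in the same way. The non-interior points are those in its support, so they form a Zariski closed set.

**(C)** ([U, Proposition 4.3.10], [BSW, Theorem 4.4, Lemma 5.14].) Write $v_p\theta(u_t)=\sum h_\alpha v_p(\alpha(t))$, summing over the simple roots; the $h_\alpha$ are non-negative. A point of arithmetic weight is *non-critical* if $h_\alpha<\langle\lambda^{alg}+\rho,\alpha^\vee\rangle$ for all $\alpha$. At such a point the natural map from overconvergent to classical cohomology is an isomorphism on generalized eigenspaces, both for $S_G$ and for its boundary.

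In a chart of slope $\le h$, every point of $h$-regular weight is non-critical. We call an arithmetic point *cuspidal* if it comes from a cuspidal representation. For regular weights, interior cohomology is cuspidal [LS, §5]. Thus a non-critical interior point of regular weight is cuspidal.

## 3. TWISTED EIGENVARIETIES

### 3.1 twisted traces

Define $\mathfrak G^\iota\subset\mathfrak E$ by the closed conditions $\lambda\in\mathfrak X^\iota$ and $r=r^\iota$ for $r\in R$. For $x\in\mathfrak G^\iota$, the automorphism $\iota$ acts on $H^*_x$. The *twisted Euler–Poincaré characteristic* of $x$ is the linear form
$$\chi_x(f)=\sum_q(-1)^q\operatorname{tr}(\iota f\mid H^q_x),\qquad f\in\mathcal H .$$
By linear independence of twisted characters, it is non-zero exactly when some irreducible $\iota$-invariant constituent has non-zero alternating twisted multiplicity (compare [X, §5.5]).

**Lemma 3.1.1.** *Let $U$ be a connected component of $\Omega\cap\mathfrak X^\iota$, and let $\operatorname{Sp}\mathbb T$ be the part of $\mathfrak G^\iota$ over $U$ in a chart. For $f\in\mathcal H$ and $b\in\mathbb T$, the function*
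$$J_f(b):\lambda\longmapsto\sum_{x\text{ over }\lambda}\chi_x(f)\,b(x)\tag{3.1}$$
*belongs to $\mathcal O(U)$. The sum is over the points of $\operatorname{Sp}\mathbb T$.*

*Proof.* By linearity we may take $b\in R$. Since $U\subset\mathfrak X^\iota$, the automorphism $\iota$ acts $\mathcal O(U)$-linearly on $\mathcal D_U$, and hence, up to homotopy, on the complex in (P). On cohomology it commutes with $u$. Composing with the projection to $P$, we get an endomorphism of $P$ which induces $\iota fb$ on the cohomology of every fibre. Its alternating trace lies in $\mathcal O(U)$, and has the value
$$\sum_q(-1)^q\operatorname{tr}\big(\iota fb\mid H^q(S_G,\mathcal D_\lambda)^{\le h}\big)$$
at $\lambda$.

Now $\iota$ permutes the generalized eigenspaces, so only the invariant $x=(\lambda,\theta)$ contribute. For such $x$, the operator $\iota f$ preserves the finite filtration $(\ker\theta)^iH^q_x$, and $b$ acts on its graded pieces by $b(x)$. This gives (3.1). ∎

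**Lemma 3.1.2.** *Let $A=\mathcal O(U)$ be an affinoid domain and $\mathbb T$ a finite $A$-algebra. Suppose that each point $x$ of $\operatorname{Sp}\mathbb T$ carries a linear form $\chi_x$ on $\mathcal H$, and that all the functions (3.1) belong to $A$. Let $Y$ be the reduced Zariski closure of $\{x:\chi_x\ne0\}$. Then:*

*(1) every irreducible component of $Y$ maps onto $U$;*

*(2) the points where $Y\to U$ is étale and $\chi_x\neq0$ form a dense Zariski open subset of $Y$.*

*Proof.* We may assume $\mathbb T=\mathcal O(Y)$. Each $J_f:\mathbb T\to A$ is $A$-linear, so it kills the ideal of $A$-torsion elements. Let $b$ be in this ideal, and let $x$ be a point over $\lambda$ with $\chi_x(f)\ne0$. After enlarging the coefficients, choose $b'\in\mathbb T$ with value $1$ at $x$ and $0$ at the other points over $\lambda$. Then
$$0=J_f(bb')(\lambda)=\chi_x(f)\,b(x).$$
So $b$ vanishes on a dense set, and $b=0$. Thus $\mathbb T$ is torsion-free, which proves (1).

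The étale locus is then open and dense, since $Y$ is reduced and the characteristic is zero. So the set in (2) is dense. At an étale point $x$, the $\mathbb T$-module $\mathbb T^\vee=\operatorname{Hom}_A(\mathbb T,A)$ has a one-dimensional fibre, spanned by evaluation at $x$. The image of $J_f$ in it has coordinate $\chi_x(f)$. By Nakayama's lemma, the set in (2) is the étale locus minus the support of $\mathbb T^\vee/\sum_f\mathbb TJ_f$. Hence it is open. ∎

### 3.2 the construction

**Theorem 3.2.1.** *Let $\mathfrak L$ be the Zariski closure of $\{x:\chi_x\ne0\}$ in $\mathfrak G^\iota$.*

*(1) $\mathfrak L$ is equidimensional of dimension $d$, and $\chi_x\ne0$ on a dense Zariski open subset.*

*(2) A point of $\mathfrak L$ of arithmetic weight has arbitrarily small affinoid neighbourhoods in which the non-critical points of regular weight are Zariski dense.*

*(3) Each irreducible component has Zariski open image in $\mathfrak X^\iota$, and so has a point of arithmetic weight.*

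*Proof.* (1) Apply the two lemmas in each chart. The resulting spaces $Y$ have pure dimension $d$, and $\chi_x\neq0$ outside a closed subset of smaller dimension. So on any affinoid open subset of the chart, $Y$ is still the closure of $\{\chi_x\ne0\}$. The $Y$ therefore agree on overlaps, and their union is $\mathfrak L$. The open sets of Lemma 3.1.2(2) agree on overlaps by their definition.

The other two parts follow by the usual argument [Ch, §6.4].

(2) Take a small neighbourhood, of slope $\le h$, which is finite over a polydisc. By (1), each of its components maps onto the polydisc. A proper closed subset of a component has image of dimension less than $d$. By Lemma 2.2.1, it cannot contain all the points of $h$-regular weight on that component.

(3) The Fredholm hypersurface in (E) restricts to a Fredholm hypersurface over $\mathfrak X^\iota$, of pure dimension $d$. By finiteness, a component of $\mathfrak L$ maps onto one of its components. Such a component is again a Fredholm hypersurface [Co, §4]. Its image is the complement of the common zeros of the non-constant coefficients of its equation. Now use Lemma 2.2.1. ∎

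*Proof of Theorem 1.3.* Let $\mathfrak E^\iota$ be the interior locus of $\mathfrak L$, which is Zariski open in $\mathfrak L$ by (B). Parts (a) and (c) follow from (1) and the last sentence of §2.3.

A component of $\mathfrak E^\iota$ is a non-empty Zariski open subset of a component of $\mathfrak L$. By (3) and (2) it contains a point of arithmetic weight. Applying (2) at that point shows that arithmetic cuspidal points are dense in the component, and the proof of (2) shows that its image contains a polydisc. This is (b). The assertion about $Gl_n$ follows from §4.1 and Proposition 4.2.2 below. ∎

**Remark 3.2.2.** The characteristic can vanish at a non-critical cuspidal point of $\mathfrak E^\iota$ of regular weight. The following example is not used later.

Let $g$ be a CM newform of weight $k\ge3$ and level $N_0$, and let $p\nmid2N_0$ be inert in its CM field. A refinement of $g$ has slope $(k-1)/2$. So a member $g'$ of much larger weight in its Coleman family has no CM, and $a_\ell(g')\ne0$ for a set of primes of density one [Se]. Choose two such primes, both inert, whose product $N$ is $-1$ modulo $p$ and $1$ modulo a high power of $N_0$.

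Let $G=Sl_2$, let $\iota$ be conjugation by $\gamma=\left(\begin{smallmatrix}0&-1\\N&0\end{smallmatrix}\right)$, and let $T$ be the centralizer of $\gamma$. Take principal level at $N_0$ and Iwahori level at $N$. Then $\iota$ is of Cartan type and acts trivially on $\mathfrak X$ and $R$. By [Ra, Theorem 4.1.2], the eigenspace of a non-critical member of the family comes from that member and its twists.

For a suitable $f$, the operator $\iota f$ is, up to a non-zero scalar, the projection to level prime to $N$ followed by $T_N$. Hence $\chi\neq0$ at the dense set of non-critical members with $a_N\ne0$, and the point $x$ of $g$ lies on $\mathfrak E^\iota$. But $a_\ell(g)=0$ for $\ell\mid N$. So the local component of $g$ restricts to $Sl_2(\mathbb Q_\ell)$ as a sum of two inequivalent representations, which $\iota$ exchanges. Therefore $\chi_x=0$.

## 4. THE CASE OF $Gl_n$

Let $F$ be $\mathbb Q$ or an imaginary quadratic field in which $p$ splits, and let $c$ be its complex conjugation. Only §4.4 needs $F\ne\mathbb Q$. Let $j$ be an antidiagonal matrix with entries $\pm1$ and $j^2=\pm1$. Following [X, §7.2], we keep track of the multiplier by a factor $Gl_1$:
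$$G=\operatorname{Res}_{F/\mathbb Q}(Gl_n\times Gl_1),\qquad \mu(g,z)=(j\,{}^tg^{-1}j^{-1},\,z\det g),\qquad\tau=\mu c .$$
As $Z_K$ is finite, §3 applies to $\tau$. Everything in §§4.1–4.2 also holds with the factor $Gl_1$ omitted.

### 4.1 cuspidal cohomology

Every eigensystem in classical cohomology is automorphic. Those in the boundary or Eisenstein cohomology are induced from proper Levi subgroups ([Fr], [FS]). A cuspidal representation of $G$ has multiplicity one, and almost all of its Satake parameters distinguish it from all other cuspidal or induced representations ([Sh], [JS]).

Let $x$ be a non-critical point coming from a cuspidal representation $\Pi$. By these facts and (C), $x$ is interior, and
$$H^q_x=H^q_\infty\otimes\mathcal J\otimes(\Pi_f^p)^{K^p}.\tag{4.1}$$
The last factor is irreducible under the tame Hecke algebra. The other two are as follows.

**At $p$** ([Ca, §4.1]). The space $\mathcal J$ is the generalized eigenspace of a character $\psi$ of $T(\mathbb Q_p)$ in the normalized Jacquet module of $\Pi_p$, and
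$$v_p\theta(u_t)=v_p\psi(t)+v_p\big((\lambda^{alg}+\rho)(t)\big).\tag{4.2}$$

**At $\infty$** ([BW, II.3], [VZ, §5], [Cl, Lemme 3.14]). Let $\mathfrak p$ be the complexified space of traceless symmetric matrices if $F=\mathbb Q$, and of traceless hermitian matrices otherwise. Then
$$H^q_\infty=\operatorname{Hom}_{K_\infty}(\wedge^q\mathfrak p,\ \Pi_\infty\otimes\mathbb V_{\lambda^{alg}}^\vee),$$
where $\mathbb V_{\lambda^{alg}}$ has highest weight $\lambda^{alg}$. The centre acts trivially on the target. All these maps, for all $q$, take values in one irreducible $K_\infty$-submodule $W$. (For $F=\mathbb Q$ and $n$ even, $W$ is the sum of the two $SO(n)$-types of highest weights $(n,n-2,\dots,\pm2)$, which $O(n)$ exchanges.) For $F\neq\mathbb Q$, the total dimension of $H^*_\infty$ is $2^{n-1}$, its top degree $q_1$ depends only on $n$, and $\dim H_\infty^{q_1}=1$.

If one of $\mu,c,\tau$ fixes $x$, then it preserves the space of $\Pi$. By Schur's lemma it acts on (4.1) as a tensor product of local intertwining operators.

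### 4.2 the characteristic is non-trivial

The space $\mathcal J$ need not be a line, but non-criticality determines its structure.

**Lemma 4.2.1.** *Let $\Sigma$ be the set of positive roots with $\psi\circ\alpha^\vee=1$, and put $X_\alpha=\alpha^\vee(p)-1$. Then $\mathcal J$ is free of rank one over*
$$\mathcal R=\mathbb C[X_\alpha:\alpha\in\Sigma]/(X_\alpha^2),$$
*and $T(\mathbb Q_p)$ acts through $\mathcal R$.*

*Proof.* It suffices to treat one factor $Gl_n(\mathbb Q_p)$. Write $\lambda^{alg}+\rho=(a_1,\dots,a_n)$ and $h_0=h_n=0$. By (4.2), $v_p\psi_i(p)=h_i-h_{i-1}-a_i$. Non-criticality says $0\le h_i<a_i-a_{i+1}$. So for $k\ge i+2$,
$$v_p\psi_i(p)<-a_{i+1}\le-a_{k-1}<v_p\psi_k(p).$$
Hence $\Sigma$ consists of mutually orthogonal simple roots.

Let $L$ be the corresponding standard Levi subgroup, and $\sigma$ the normalized induction of $\psi$ to $L$. Each $Gl_2$-factor of $\sigma$ is induced from two equal characters, so it is irreducible. Its Jacquet module is a self-extension of a character. This extension is non-split by Frobenius reciprocity and Schur's lemma, and the centre and the compact torus act on it by scalars. Thus the Jacquet module of $\sigma$ is free of rank one over $\mathcal R$, with $T(\mathbb Q_p)$ acting through $\mathcal R$.

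By Frobenius reciprocity, $\Pi_p$ embeds in the representation induced from $\psi$, which is also induced from $\sigma$. So its Jacquet module for $L$ maps onto $\sigma$. By exactness, $\mathcal J$ maps onto the Jacquet module of $\sigma$. The geometric lemma [BZ] bounds $\dim\mathcal J$ by the order $2^{|\Sigma|}$ of the stabilizer of $\psi$ in the Weyl group. So this map is an isomorphism. ∎

Let $s$ be an automorphism of $\mathcal J$ which permutes the $X_\alpha$ by conjugation. It acts on the line $\mathcal J/\sum X_\alpha\mathcal J$ by some $b\ne0$. On the associated graded module, $b^{-1}s$ permutes the monomials. Therefore
$$\operatorname{tr}(s\mid\mathcal J)=b\cdot\#\{s\text{-stable subsets of }\Sigma\}\neq0.\tag{4.3}$$

**Proposition 4.2.2.** *If $x$ is a non-critical cuspidal point fixed by $\tau$, then $\chi_x\ne0$. Hence $x\in\mathfrak E^\tau$.*

*Proof.* Modulo the centre, $\operatorname{Ad}(j)^{-1}\tau$ is the Cartan involution. It fixes $K_\infty$ and is $-1$ on $\mathfrak p$. Hence the operator $j^{-1}\tau_\infty$ on $\Pi_\infty\otimes\mathbb V^\vee_{\lambda^{alg}}$ commutes with $K_\infty$. It therefore preserves $W$, and acts on it by a scalar $a\ne0$. Since $j\in K_\infty$, it follows that $\tau$ acts on $H^q_\infty$ by $(-1)^qa$. For a tame operator $f$ we obtain
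$$\chi_x(f)=a\,\dim H_\infty^*\cdot\operatorname{tr}(\tau_p\mid\mathcal J)\cdot\operatorname{tr}\big(\tau^pf\mid(\Pi^p_f)^{K^p}\big).\tag{4.4}$$
The trace on $\mathcal J$ is non-zero by (4.3). By Burnside's theorem we can choose $f$ to act as the inverse of $\tau^p$, and then the last trace is non-zero too. ∎

With $F=\mathbb Q$ and the factor $Gl_1$ omitted, this completes Theorem 1.3. In particular, a non-critical self-dual cuspidal eigensystem lies in an arithmetic self-dual family of dimension $[n/2]$.

### 4.3 essentially self-dual representations

Let $x=(\lambda,\theta)$ be a cuspidal eigensystem of $Gl_n/\mathbb Q$, coming from $\pi$ and an exponent $\psi$ of $\pi_p$. It is *essentially self-dual* if there is a Hecke character $\eta$, the multiplier, with
$$\pi^\vee\otimes\eta\cong\pi,\qquad\psi_i\psi_{n+1-i}=\eta_p\quad(1\le i\le n).$$
The condition thus concerns the refinement as well as $\pi$; see [BGW, §1.2].

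The weight of $x$ lies in the space $\mathfrak X^e$ where $\lambda_i\lambda_{n+1-i}$ is independent of $i$. This space has dimension $d=[n/2]+1$. On positive reals $\eta_\infty(z)=z^m$, where $m=\lambda^{alg}_1+\lambda^{alg}_n$. Call $\eta$ *even* if this holds on all of $\mathbb R^\times$, and *odd* otherwise. For $n$ odd, $m$ is even and $\eta^n$ is the square of the central character, so $\eta$ is even.

Call a point *good* if it is non-critical, cuspidal and essentially self-dual. Let $\mathfrak C\subset\mathfrak E$ be the Zariski closure of the good points. It lies over $\mathfrak X^e$, and the good points are dense in each of its components. For Theorem 1.2 we must show that some component through a given good point $x$ has dimension $d$. If none does, a neighbourhood of $x$ in $\mathfrak C$ maps into a hypersurface of $\mathfrak X^e$. So it suffices to prove the following at a fixed tame level.

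$(*)$ *For each non-zero analytic function $\varphi$ on a polydisc about $\lambda$ in $\mathfrak X^e$, the point $x$ is a limit of good points $x_k=(\lambda_k,\theta_k)$ with $\varphi(\lambda_k)\ne0$.*

By (E), convergence means that $\lambda_k\to\lambda$ and $\theta_k(r)\to\theta(r)$ for each $r\in R$.

*Proof of Theorem 1.2 for $\eta$ even.* Take $F=\mathbb Q$. Choose $K^p$ stable under the duality involution, with $\eta$ trivial on $\det K^p$. A small principal congruence subgroup will do. Give $G$ the tame level $K^p\times\det K^p$.

Since $\eta$ is even, $(x,\eta)$ is a non-critical cuspidal point for $G$. It is fixed by $\mu$, so it lies on $\mathfrak E^\mu$ by Proposition 4.2.2. Forgetting $Gl_1$ identifies the $\mu$-invariant weights locally with $\mathfrak X^e$. Thus $(x,\eta)$ has arbitrarily small neighbourhoods in $\mathfrak E^\mu$ which map onto polydiscs about $\lambda$. By Lemma 2.2.1, each contains a non-critical point of regular weight at which $\varphi\neq0$. These points are cuspidal and $\mu$-invariant, so their restrictions to $Gl_n$ are good. This proves $(*)$. ∎

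The multipliers in the construction of [X, §7.2] are even and unramified outside $p$, and $K^p$ is stable there. That case is therefore complete, with no change of level.

### 4.4 odd multipliers

Suppose that $\eta$ is odd, so that $n$ is even. Then $\pi\otimes\eta$ has no cohomology on $S_G$ for $F=\mathbb Q$. We remove the sign by base change.

Choose $F$ imaginary quadratic, split at $p$, and ramified at a prime where $\pi$ is unramified. Let $\omega$ be its quadratic character. We use the following results of [AC, Chapter 3].

- A cuspidal $\pi\not\cong\pi\otimes\omega$ has a cuspidal base change $\pi_F$, compatible with local base change at every place.
- Every $c$-invariant cuspidal representation is such a base change.
- Two cuspidal representations with the same base change are equal or differ by the twist $\omega$.

The representation $\pi_F\otimes\eta_F$, refined by $(\psi,\eta_p)$ at both primes above $p$, gives a non-critical cuspidal point $y$ for $G$. It is fixed by $\mu$ and $c$. Let $\kappa$ be its weight. We use a principal tame level, and take $u$ fixed by both involutions. Near $\kappa$, the weights fixed by both form a copy of $\mathfrak X^e$.

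**Proposition 4.4.1.** *The point $y$ lies on an irreducible affinoid of interior points, all fixed by $\mu$ and $c$, which is finite and surjective over a polydisc in $\mathfrak X^e$.*

*Proof.* We use the trace of $\tau$ to produce a free module, and then take the trace of $c$ on that module.

Let $U\subset\mathfrak X^\tau$ be a small $c$-stable polydisc about $\kappa$. Let $V$ be the connected component of $y$ in the restriction of a chart to $U$. We may assume that all points of $V$ are interior and that $y$ is the only one of weight $\kappa$. Let $M$ be the summand of $H^{q_1}(P)$ supported on $V$.

The Tor spectral sequence of $P$, localized at $V$, shows that the highest non-zero cohomology commutes with specialization. We have $H^q_y=0$ for $q>q_1$. So, after shrinking $U$, there is no cohomology on $V$ above degree $q_1$, and the fibre of $M$ at $\nu$ is $\bigoplus_zH_z^{q_1}$, summed over the points $z\in V$ of weight $\nu$.

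Let a bar denote the quotient by the images of all $r-r^\tau$, for $r\in R$. Only the $\tau$-invariant $z$ contribute to $\overline M_\nu$. Suppose that $\nu$ is $\kappa$ or is $h$-regular, so that §4.1 applies to these $z$. The involution $\tau$ exchanges the primes above $p$, so it acts freely on $\Sigma$. By Lemma 4.2.1, $\overline{\mathcal J}$ is free of rank one over $\mathcal R/(X_\alpha-X_{\tau\alpha})$. This is an algebra of the same form as $\mathcal R$, on the set $\Sigma/\tau$.

The operator $\tau_p$ is linear over this local algebra, so its only eigenvalue on $\overline{\mathcal J}$ is the number $b$ of (4.3). Its traces on $\mathcal J$ and on $\overline{\mathcal J}$ are therefore both $2^{|\Sigma|/2}b$. By (4.4), for tame $f$,
$$\sum_z\chi_z(f)=(-1)^{q_1}2^{n-1}\operatorname{tr}(\tau f\mid\overline M_\nu).\tag{4.5}$$
The left side is analytic in $\nu$, by Lemma 3.1.1 applied to the idempotent of $V$.

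By Burnside's theorem, choose $f$ so that $\tau f$ is unipotent on $\overline M_\kappa$. By the Cayley–Hamilton theorem, its eigenvalues on $\overline M_\nu$ tend to $1$ as $\nu\to\kappa$. Let $\nu\to\kappa$ through $h$-regular weights at which $\dim\overline M_\nu$ is the generic rank of $\overline M$. Then (4.5) shows that this rank equals $\dim\overline M_\kappa$. Hence $\overline M$ is free, after shrinking $U$.

Now restrict $\overline M$ to the polydisc $U^c$, over which $c$ acts linearly. Put $\chi'_z(f)=\operatorname{tr}(cf\mid\overline{H^{q_1}_z})$ if $z$ is fixed by $\mu$ and $c$, and $\chi'_z=0$ otherwise. The proof of Lemma 3.1.1, with this free module in place of $P$, shows that Lemma 3.1.2 applies to $\chi'$. Finally $\chi'_y\ne0$, by (4.3) for $\overline{\mathcal J}$ and Burnside's theorem. So a component through $y$ of the closure of $\{\chi'_z\ne0\}$ has the required properties. ∎

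*Proof of Theorem 1.2 for $\eta$ odd.* Given $\varphi$, the proposition provides non-critical cuspidal points $y_k\to y$, fixed by $\mu$ and $c$, whose weights $\lambda_k\in\mathfrak X^e$ satisfy $\varphi(\lambda_k)\ne0$.

By $c$-invariance, $y_k$ comes from the base change of some cuspidal $\pi_k\otimes\eta_k$. By $\mu$-invariance, $\pi_k^\vee\otimes\eta_k\cong\pi_k$ after replacing $\eta_k$ by $\eta_k\omega$ if necessary. As $n$ is even, the archimedean parameter of $\pi_k$ is determined by its restriction to $\mathbb C^\times$, so $\pi_k$ is cohomological of weight $\lambda_k^{alg}$. As $p$ splits, $\pi_k$ inherits the refinement of $y_k$. We thus obtain good points $x_k$.

The base changes have a fixed tame level, so the conductors of $\pi_k$ and $\pi_k\otimes\omega$ away from $p$ are bounded independently of $k$ and $\varphi$. Hence the $x_k$ lie on one eigenvariety, and for large $k$ in one chart. The chart is finite over weight space, so a subsequence converges to a point $x'$ of weight $\lambda$.

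The point $x'$ has the same eigenvalues at $p$ as $x$. It is therefore non-critical, and comes from an automorphic representation $\pi'$. Unramified base change is given by a homomorphism of Hecke algebras, so the Satake parameters of $\pi'$ lift to those of $\pi_F$ almost everywhere. By [JS] and [AC], $\pi'$ is cuspidal and equals $\pi$ or $\pi\otimes\omega$. In the second case we twist every $\pi_k$ by $\omega$, which changes nothing at $p$. Then $x_k\to x$, and $(*)$ holds. ∎
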